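\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,esint}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\div{\mathrm{div}}
\def\eps{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Supercritical and critical fractional mean field games]{On stationary fractional mean field games\\ in the supercritical and critical regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary fractional mean field games with increasing local coupling and fractional exponent $s\le 1/2$, so that the diffusion does not dominate the drift. For $s<1/2$ we prove that there is a unique solution with Lipschitz value function and bounded density. This holds in every dimension, for smooth convex Hamiltonians with any superlinear power growth, and for couplings which tend to $+\infty$ at an arbitrary rate. The solution is smooth for all smooth potentials if and only if the coupling tends to $-\infty$ at zero density. The bound on $s$ is sharp: for $s=1/2$, in dimension at least four, we construct smooth data in the same class for which the density is discontinuous.

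\bigskip\noindent
{\footnotesize\textbf{AMS-Subject Classification}. 35R11, 35Q89, 49N80, 35B65, 35J62.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean Field Games (MFG), introduced in \cite{ll,hcm}, describe Nash equilibria among a continuum of identical agents. Suppose that each agent controls the drift of a $2s$-stable L\'evy process on the torus $Q:=\R^N/\Z^N$, and pays a long time average cost which depends on the density of the population at its current position. Then an equilibrium is a triple $(u,\lambda,m)$ solving
\begin{equation}\label{mfg}
\begin{cases}
(-\Delta)^s u+H(x,\nabla u)+\lambda=f(m),\\
(-\Delta)^s m-\div\big(m\,H_p(x,\nabla u)\big)=0,\\
\int_Q m\,dx=1,\quad m\ge0 .
\end{cases}
\end{equation}
Here $(-\Delta)^s$ has symbol $|2\pi k|^{2s}$, and it agrees with the fractional Laplacian of $\R^N$ acting on periodic functions.

The study of \eqref{mfg} was started by Cesaroni, Cirant, Dipierro, Novaga and Valdinoci \cite{ccdnv}. They constructed classical solutions for $s>\frac12$, under growth restrictions on $H$ and $f$ when the coupling is local. In that range each of the two equations is regularizing. They also showed by examples that for $s<\frac12$ the Fokker-Planck equation loses its positivity and smoothing properties, and they left this range aside.

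The theory of classical solutions has since been developed for diffusions of order larger than one, see for instance \cite{cg,ej,jr}. For $s\le\frac12$, Cirant and Goffi \cite{cg} obtained weak solutions of the time dependent system with regularizing coupling. Operators of order less than one are also considered in \cite{cjk}, where the agents control a time change instead of the drift. We are not aware of regularity results for \eqref{mfg} with local coupling and $s\le\frac12$. We recall that, already for $s=1$, the smoothness results for general Hamiltonians and $f(m)=m^\alpha$ or $f(m)=\log m$ surveyed in \cite{goffi} need growth restrictions which become more severe as $N$ increases.

\smallskip

In this paper we show that for $s<\frac12$ no such restriction is needed. We write $\langle p\rangle:=(1+|p|^2)^{1/2}$, and we assume that $H\in C^\infty(Q\times\R^N)$ satisfies, for some $\gamma>1$ and $C_H>0$,
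\begin{equation}\label{Hass}
\begin{split}
&C_H^{-1}\langle p\rangle^{\gamma-2}I\le H_{pp}\le C_H\langle p\rangle^{\gamma-2}I,\qquad |H_{xp}|\le C_H\langle p\rangle^{\gamma-1},\\
&|H(x,0)|+|H_x(x,0)|+|H_p(x,0)|\le C_H .
\end{split}
\end{equation}
A model is $H=\langle p\rangle^\gamma+c(x)\cdot p-V(x)$, with $c$ and $V$ smooth. On the coupling we only require that
\begin{equation}\label{fass}
f\in C^\infty(0,+\infty),\qquad f'>0,\qquad \lim_{m\to+\infty}f(m)=+\infty,
\end{equation}
and we set $f(0):=\lim_{m\to0}f(m)\in[-\infty,+\infty)$.

For $s\le\frac12$, a \emph{strong solution} is a triple $(u,\lambda,m)\in W^{1,\infty}(Q)\times\R\times L^\infty(Q)$ satisfying \eqref{mfg}, the first equation almost everywhere and the second in the sense of distributions. Note that $(-\Delta)^su\in L^2(Q)$. We call the solution \emph{classical} if $u,m\in C^\infty(Q)$ and $\min m>0$. We always normalize $\int_Qu=0$.

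Our main result is proved in Theorems \ref{classical}, \ref{strong} and \ref{shock}.

\begin{theorem}\label{main}
Let $s\in(0,\frac12)$ and $N\ge1$, and assume \eqref{Hass} and \eqref{fass}.
\begin{enumerate}
\item System \eqref{mfg} has a unique strong solution, and $m>0$ almost everywhere.
\item If $f(0)=-\infty$, this solution is classical.
\item If $f(0)>-\infty$, then for every $H_0=H_0(p)$ satisfying \eqref{Hass} there exists $V\in C^\infty(Q)$ such that, for $H=H_0-V$, the function $u$ is not of class $C^1$.
\end{enumerate}
\end{theorem}

For example, solutions are always smooth for the couplings $\log m$, $m^\alpha+\log m$ and $e^m-\frac1m$, while for $m^\alpha$ the Lipschitz regularity of $u$ is optimal. Here $\alpha>0$ is arbitrary.

One might expect that a stronger diffusion can only improve the solution. Our second result shows that this is false, and that the range of $s$ in Theorem \ref{main}(2) cannot be extended to its endpoint.

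\begin{theorem}\label{critical}
Let $s=\frac12$ and $N\ge4$. There exist $H$ satisfying \eqref{Hass} with $\gamma=2$, and $f$ satisfying \eqref{fass} with $f(0)=-\infty$, with the following property. System \eqref{mfg} has a unique strong solution, $m$ is bounded away from zero and has no continuous representative, and $u\notin C^1(Q)$. In particular, there is no classical solution.
\end{theorem}

Let us comment on the proofs and on related work.

For $s<\frac12$ the regularity comes from the coupling. It is well known that a first order MFG with increasing coupling reduces to a quasilinear elliptic equation for $u$. This structure was used by Evans \cite{evans} for the logarithmic coupling, and by Lions and Mu\~noz in the time dependent case, see \cite{munoz}. We also refer to \cite{adgu} for H\"older estimates and to \cite{gnp} for nonsmooth one-dimensional solutions. When $s<\frac12$, both fractional terms in \eqref{mfg} are of lower order for this equation. However, they only enter as H\"older continuous coefficients, and \eqref{fass} gives no control on the ellipticity ratio.

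The main point is thus to bound $m$ from above. We first prove a local estimate for the equation with frozen coefficients which does not involve $f'$. It rests on a localized form of the displacement convexity computation of \cite{ls,gs}. We transfer this estimate to \eqref{mfg} by comparison on a sequence of balls and levels, a strategy inspired by Kilpel\"ainen and Mal\'y \cite{km} and by De Filippis and Mingione \cite{dm}. For general $f$ the outcome is not a bound on $\max m$. It only shows that certain arbitrarily large values of $\max m$ cannot occur, and this is enough for the continuity method.

For $s=\frac12$ the fractional terms belong to the principal part. We start from a one-homogeneous function in $\R^4$ which appears in \cite{hny}, and which Mooney \cite{mooney} showed to minimize a convex functional with nonsmooth integrand. The half Laplacian allows us to make all the data smooth. We do not know whether singularities occur for $s=\frac12$ and $N\le3$.

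\smallskip

Section \ref{secprel} collects some basic estimates. Section \ref{secfrozen} deals with the frozen equation, and Section \ref{secmax} with the maximum of the density. Theorem \ref{main} is proved in Sections \ref{secunb} and \ref{secbdd}, and Theorem \ref{critical} in Section \ref{seccrit}.

\section{Preliminary estimates}\label{secprel}

Until Section \ref{seccrit} we assume \eqref{Hass}, \eqref{fass} and, unless otherwise stated, $s<\frac12$. We set $\beta:=1-2s$. A constant is called \emph{universal} if it depends only on $N$, $s$, $\gamma$, $C_H$, $f(\frac12)$ and $f(2)$. Integrating \eqref{Hass} along rays gives
\begin{equation}\label{Hgrowth}
|H|+|H_x|+\langle p\rangle|H_p|\le C\langle p\rangle^\gamma,\qquad \min\{H,\ H_p\cdot p-H\}\ge c|p|^\gamma-C .
\end{equation}

Let $T:=-\nabla(-\Delta)^{s-1}$, with $T1:=0$. Then
\[(-\Delta)^sw=\div(Tw)=T\cdot\nabla w,\qquad\text{where } T\cdot\nabla w:=\textstyle\sum_iT_i\partial_iw.\]

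\begin{lemma}\label{lemT}
We have $\|Tw\|_{C^\beta(Q)}\le C\|w\|_{L^\infty(Q)}$. For every noninteger $\tau>0$ the operator $T$ is compact on $C^\tau(Q)$ and, for every $\eps>0$,
\[\|Tw\|_{C^\tau(Q)}\le\eps\|w\|_{C^\tau(Q)}+C_{\eps,\tau}\|w\|_{L^\infty(Q)}.\]
\end{lemma}

\begin{proof}
Let $p_t$ be the heat kernel of $Q$. Then $T$ is the convolution with
$\mathcal K=-\frac1{\Gamma(1-s)}\int_0^\infty t^{-s}\nabla p_t\,dt$.
We have $\|\nabla p_t\|_{L^1}\le Ct^{-1/2}e^{-t}$ and $\|D^2p_t\|_{L^1}\le Ct^{-1}e^{-t}$. Hence $\mathcal K\in L^1(Q)$ and
\[\|\mathcal K(\cdot+y)-\mathcal K\|_{L^1}\le C\int_0^\infty t^{-s}\min\{t^{-1/2},|y|t^{-1}\}\,dt=C|y|^\beta,\]
which gives the first claim. The other two follow by approximating $\mathcal K$ in $L^1(Q)$ with smooth kernels.
\end{proof}

For a convex function $h$ we let $\mathcal B(q,p):=h(q)-h(p)-\nabla h(p)\cdot(q-p)\ge0$. For all $\rho,n\in\R$,
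\begin{equation}\label{breg}
\big(\rho\nabla h(p)-n\nabla h(q)\big)\cdot(p-q)=\rho\,\mathcal B(q,p)+n\,\mathcal B(p,q)+(\rho-n)\big(h(p)-h(q)\big).
\end{equation}
The next statement is the monotonicity inequality of Lasry and Lions \cite{ll}.

\begin{lemma}\label{lemLL}
Let $s\le\frac12$, and let $(u_i,\lambda_i,m_i)$, $i=1,2$, be strong solutions with the same $H$ and with couplings $f_i$. Then
\begin{equation}\label{LL}
c\int_Q(m_1+m_2)|\nabla u_1-\nabla u_2|^2+\int_Q\big(f_1(m_1)-f_2(m_2)\big)(m_1-m_2)\le0,
\end{equation}
where $c>0$ depends only on $\gamma$, $C_H$ and a bound for $\|\nabla u_i\|_{L^\infty}$. In particular, if \eqref{mfg} has a strong solution with $m>0$ a.e., then it has no other strong solution.
\end{lemma}

\begin{proof}
Since $m_i$ is bounded and $s\le\frac12$, the Fokker-Planck equations can be tested with any function in $W^{1,2}(Q)$, in particular with $u_1-u_2$. We combine the result with the difference of the Hamilton-Jacobi equations multiplied by $m_1-m_2$. Then \eqref{LL} follows from \eqref{breg} with $h=H(x,\cdot)$.
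\end{proof}

\begin{lemma}\label{lembasic}
Let $(u,\lambda,m)$ be a classical solution and $\Theta:=\max m$. Then, with $C$ universal,
\[|\lambda|\le C,\qquad \|\nabla u\|_{L^\infty}^\gamma+\|f(m)\|_{L^\infty}\le C\big(1+f(\Theta)_+\big).\]
\end{lemma}

\begin{proof}
We integrate the first equation against $1$ and against $m$. Using the second equation, we get
\begin{equation}\label{lam}
\lambda=\int_Q\big(f(m)-H\big)=\int_Qm\big(f(m)+H_p\cdot\nabla u-H\big).
\end{equation}
By \eqref{Hgrowth}, the nonnegative function $E:=(m-1)(f(m)-f(1))$ thus satisfies $\int_QE\le C$. We have $f(m)\le f(1)+E$ where $m\ge2$, and $m|f(m)-f(1)|\le E$ where $m\le\frac12$. Therefore $\int_Qf(m)\le C$ and $\int_Qmf(m)\ge-C$, and \eqref{lam} gives $|\lambda|\le C$.

By Lemma \ref{lemT}, $|(-\Delta)^su|\le C\|\nabla u\|_{L^\infty}$. So the first equation yields
$c\|\nabla u\|^\gamma_{L^\infty}\le f(\Theta)+C+C\|\nabla u\|_{L^\infty}$.
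Since $\gamma>1$ this bounds $\nabla u$, and then the same equation bounds $f(m)$.
\end{proof}

We will use twice the following modification of a convex function. Given $R\ge1$, fix $\zeta\in C_c^\infty(B_{3R})$ with $\zeta=1$ in $B_{2R}$. Fix also a smooth convex function $\psi_R$, with bounded Hessian, such that $\psi_R=0$ in $B_R$ and $D^2\psi_R\ge I$ outside $B_{2R}$. If $h_0$ is smooth and convex, set
\begin{equation}\label{ext}
h:=\zeta h_0+K\psi_R,\qquad\text{with } K\ge1+\sup_{|p|\ge2R}|D^2(\zeta h_0)|.
\end{equation}
Then $h=h_0$ in $B_R$, $D^2h\ge D^2h_0$ in $B_{2R}$, and $D^2h\ge I$ outside $B_{2R}$.

\begin{proposition}\label{higher}
Let $(u,\lambda,m)$ be a strong solution with $R^{-1}\le m\le R$ and $|\lambda|+\|\nabla u\|_{L^\infty}\le R$. Then it is classical. The $C^k$ norms of $u$ and $m$ are bounded in terms of $k$, $R$, $f$, the universal constants, and bounds for the derivatives of $H$ on bounded sets.
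\end{proposition}

\begin{proof}
Let $g:\R\to(0,+\infty)$ be smooth, with $g'>0$ and $g=f^{-1}$ on $[f(R^{-1}),f(R)]$, and let $G'=g$. With $W:=T\cdot\nabla u+\lambda$, the system reads
\begin{equation}\label{reduced}
m=g\big(H(x,\nabla u)+W\big),\qquad \div\big(mH_p(x,\nabla u)-Tm\big)=0 .
\end{equation}

\noindent{\bf Step 1: H\"older continuity of the gradient.}
By Lemma \ref{lemT}, $W$ and $Tm$ are bounded in $C^\beta(Q)$. Let $h(x,\cdot)$ be given by \eqref{ext} with $h_0=G(H(x,\cdot)+W(x))$ and $K$ independent of $x$, and set $a(x,p):=h_p(x,p)-Tm(x)$. Then $\div\,a(x,\nabla u)=0$, and
\[cI\le a_p\le CI,\qquad |a(x,0)|\le C,\qquad |a(x,p)-a(y,p)|\le C|x-y|^\beta.\]
Under these conditions, weak solutions satisfy interior $C^{1+\tau}$ estimates for some $\tau\in(0,1)$, see \cite{gg}. So $\nabla u$ is bounded in $C^\tau(Q)$.

\medskip
\noindent{\bf Step 2: Bootstrap.}
Suppose that $\nabla u$ is bounded in $C^\tau(Q)$ for some noninteger $\tau>0$. Then so are $W$ and $m$. Let $v$ and $\mu$ be the difference quotients of $u$ and $m$ in a coordinate direction. By \eqref{reduced} and the fundamental theorem of calculus,
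\[\mu=\kappa\,(b\cdot\nabla v+T\cdot\nabla v+e_1),\qquad \div\big(mA\nabla v+\mu\tilde b+e_2-T\mu\big)=0,\]
where $\kappa,A,b,\tilde b,e_1,e_2$ are bounded in $C^\tau(Q)$, $\kappa>0$ and $A\ge cI$. Both $b$ and $\tilde b$ tend uniformly to $H_p(x,\nabla u)$ as the increment tends to zero. Hence, for small increments, the matrix $mA+\kappa\,\tilde b\otimes b$ is uniformly elliptic. Since $|v|\le R$, the Schauder estimates in divergence form, Lemma \ref{lemT} and interpolation give
\[\|v\|_{C^{1+\tau}}\le C\big(1+\|T\mu\|_{C^\tau}+\|T\cdot\nabla v\|_{C^\tau}\big)\le\tfrac12\|v\|_{C^{1+\tau}}+C .\]
Thus $\nabla u$ is bounded in $C^{1+\tau}(Q)$, and we conclude by induction.
\end{proof}

\section{First order systems with frozen coefficients}\label{secfrozen}

Here we estimate solutions of an autonomous first order MFG system. The function $g$ plays the role of $f^{-1}$, and the constant does not depend on $g'$. We set $\theta:=\frac2{N+2}$.

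\begin{proposition}\label{frozen}
Let $h\in C^\infty(\R^N)$ be convex and such that, for some $K\ge1$,
\begin{equation}\label{hcond}
K^{-1}I\le D^2h\le KI\quad\text{and}\quad|\nabla h|^2\le Kh\qquad\text{in }\{h\ge\tfrac12\}.
\end{equation}
Let $k\in[\frac12,1]$, and let $g\in C^\infty(\R)$ be positive and nondecreasing, with $\frac12\le g\le2$ on $[k,+\infty)$. Let $v\in C^\infty(B_r)$ solve
\begin{equation}\label{eqv}
\div\big(g(h(\nabla v))\nabla h(\nabla v)\big)=0 .
\end{equation}
If $\fint_{B_r}(h(\nabla v)-k)_+\le\eps\le1$, then
\[\sup_{B_{r/2}}h(\nabla v)\le k+C\eps^\theta,\]
where $C$ depends only on $N$ and $K$.
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. We write
\[z:=h(\nabla v),\quad n:=g(z),\quad b:=\nabla h(\nabla v),\quad A:=D^2h(\nabla v),\quad \mathcal M:=nA+g'(z)\,b\otimes b.\]

\noindent{\bf Step 1: A Caccioppoli inequality.}
Differentiating \eqref{eqv}, we get $\div(\mathcal M\nabla v_i)=0$, where $v_i=\partial_iv$. Since $\nabla z=\sum_ib_i\nabla v_i$ and $\mathcal M\ge nA$,
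\begin{equation}\label{sub}
\div(\mathcal M\nabla z)=\sum_{i,j}A_{ij}\,\mathcal M\nabla v_i\cdot\nabla v_j\ge n\,|A^{1/2}D^2v\,A^{1/2}|^2\ge\frac nN(\div\,b)^2 .
\end{equation}
Equation \eqref{eqv} also says that $g'(z)\,b\cdot\nabla z=-n\,\div\,b$. So the flux in \eqref{sub} can be written without $g'$:
\[\mathcal M\nabla z=nA\nabla z-n(\div\,b)\,b .\]
Let $\ell\ge k$, $w:=(z-\ell)_+$ and $\eta\in C_c^\infty(B_1)$. Testing \eqref{sub} with $\eta^2w$, we find
\[\int\eta^2nA\nabla w\cdot\nabla w+\frac1N\int\eta^2wn(\div\,b)^2\le-2\int\eta wnA\nabla w\cdot\nabla\eta+2\int\eta wn(\div\,b)\,b\cdot\nabla\eta .\]
By Young's inequality, \eqref{hcond} and the bounds on $g$,
\begin{equation}\label{cacc}
\int|\nabla(\eta w)|^2\le C\int\big(w^2+w|b|^2\big)|\nabla\eta|^2\le C\int zw\,|\nabla\eta|^2 .
\end{equation}

\noindent{\bf Step 2: De Giorgi iteration.}
Fix $\frac12\le\varrho<R\le\frac78$ and $d>0$. We set $Z(R):=1+\sup_{B_R}z_+$ and
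\[\ell_i:=k+d(1-2^{-i}),\qquad R_i:=\varrho+2^{-i}(R-\varrho),\qquad Y_i:=\int_{B_{R_i}}(z-\ell_i)_+ .\]
The set $E_i:=B_{R_i}\cap\{z>\ell_{i+1}\}$ has measure at most $2^{i+1}Y_i/d$. We use \eqref{cacc} with $\ell=\ell_{i+1}$ and with a cutoff $\eta$ between $B_{R_{i+1}}$ and $B_{R_i}$. The Sobolev inequality in $W^{1,1}$ and H\"older's inequality give
\[Y_{i+1}\le C|E_i|^{\frac1N+\frac12}\|\nabla(\eta w)\|_{L^2}\le\frac{C\,8^i\,Z(R)^{1/2}}{(R-\varrho)\,d^{\frac1N+\frac12}}\,Y_i^{1+\frac1N}.\]
Therefore $Y_i\to0$ provided that $Y_0\le c(R-\varrho)^NZ(R)^{-N/2}d^{1+N/2}$, see \cite[Lemma 7.1]{giusti}. Since $Y_0\le C\eps$, this means that
\begin{equation}\label{supz}
\sup_{B_\varrho}z\le k+C\,Z(R)^{1-\theta}(R-\varrho)^{-N\theta}\eps^\theta .
\end{equation}
In particular $Z(\varrho)\le\frac12Z(R)+C(R-\varrho)^{-N}$, which implies $Z(\frac34)\le C$ by the usual iteration \cite[Lemma 6.1]{giusti}. The claim now follows from \eqref{supz} with $\varrho=\frac12$ and $R=\frac34$.
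\end{proof}

\section{The maximum of the density}\label{secmax}

When $f(\Theta)>0$, we define
\[\omega(\Theta):=\min\left\{1,\ \frac{f(\Theta)-f(\Theta/2)}{f(\Theta)}\right\}\in(0,1].\]
We now show that a high peak of the density cannot be too thin.

\begin{proposition}\label{peak}
There exist universal constants $f_0\ge1$, $c>0$ and $\kappa>0$ such that, if $(u,\lambda,m)$ is a classical solution and $\Theta:=\max m$ satisfies $f(\Theta)\ge f_0$, then
\[\big|\{x\in Q:\ m(x)\ge\Theta/2\}\big|\ge c\,\omega(\Theta)^\kappa .\]
\end{proposition}

\begin{proof}
All constants in this proof are universal. We may assume that $m(0)=\Theta$, and we write $\omega=\omega(\Theta)$.

\medskip
\noindent{\bf Step 1: Normalization.}
Let
\[M:=f(\Theta)^{1/\gamma},\quad U:=\frac uM,\quad\rho:=\frac m\Theta,\quad\varphi:=\frac{f(m)}{M^\gamma},\quad W:=(-\Delta)^su+\lambda .\]
Then $\varphi\le\varphi(0)=1$. By Lemmata \ref{lemT} and \ref{lembasic}, $|\nabla U|\le R$ for a universal $R\ge1$, and $\|W\|_{C^\beta}\le CM$. The function
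\[h_0(p):=M^{-\gamma}\big(H(0,Mp)+W(0)\big)\]
is bounded in $C^1(B_{3R})$, and its Hessian is comparable to $(M^{-2}+|p|^2)^{\frac{\gamma-2}2}I$. We define $h$ by \eqref{ext}, with a universal $K$. Then
\begin{equation}\label{hgr}
h(p)\ge c|p|^2-C,\qquad|\nabla h(p)|\le C(1+|p|).
\end{equation}
In $B_1$ we have $h(p)\le C(|p|^\gamma+M^{1-\gamma})$. So, if $f_0$ is large, there is $c_0>0$ such that $|p|\ge c_0$ whenever $h(p)\ge\frac12$. Since $cI\le D^2h\le CI$ outside $B_{c_0/2}$, condition \eqref{hcond} holds with a universal constant. Moreover,
\begin{equation}\label{bregl}
\mathcal B(q,p)\ge c|q-p|^2\qquad\text{for all $q\in\R^N$, if } h(p)\ge\tfrac12 .
\end{equation}
Indeed, $\mathcal B(q,p)=\int_0^1(1-t)D^2h(p+t(q-p))(q-p)\cdot(q-p)\,dt$. The set of $t\in[0,1]$ with $p+t(q-p)\in B_{c_0/2}$ is empty or is an interval with endpoints $t_1\le t_2\le3t_1$. So it misses one of the intervals $(0,\frac16)$ and $(\frac12,1)$.

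By \eqref{Hass}, \eqref{Hgrowth} and Lemma \ref{lemT}, the system \eqref{mfg} implies that, in $B_{1/2}$,
\begin{equation}\label{approx}
|h(\nabla U)-\varphi|\le C_0|x|^\beta,\qquad\div\big(\rho\nabla h(\nabla U)\big)=\div F,\qquad|F|\le C_0|x|^\beta,
\end{equation}
where
\[F:=M^{1-\gamma}\big[\rho\,\big(H_p(0,\nabla u)-H_p(x,\nabla u)\big)+T\rho-T\rho(0)\big].\]

Finally, let $g(y):=f^{-1}(M^\gamma y)/\Theta$ for $\min\{\min\varphi,1-\omega\}\le y\le1$. Since $M^\gamma(1-\omega)\ge f(\Theta/2)$, this is well defined and $g(1-\omega)\ge\frac12$. We extend $g$ to a smooth nondecreasing function on $\R$, with $0<\inf g\le\sup g\le2$ and $g'$ compactly supported. Note that $\rho=g(\varphi)$.

We set $z:=h(\nabla U)$ and $k_0:=1-\frac\omega2$. From now on we consider radii $r<\frac12$ with $C_0r^\beta\le\frac\omega2$. By \eqref{approx},
\begin{equation}\label{levels}
z(0)=1,\qquad z-k_0\le1\ \text{ in }B_r,\qquad\rho\ge\tfrac12\ \text{ in }B_r\cap\{z\ge k_0\}.
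\end{equation}

\noindent{\bf Step 2: Comparison with the frozen problem.}
Let $G'=g$. The function $G\circ h$ is smooth, and its Hessian lies between two positive multiples of the identity. These multiples depend on the solution, and we use them only qualitatively. The minimizer $v$ of $\int_{B_r}G(h(\nabla v))$ in $U+W^{1,2}_0(B_r)$ solves \eqref{eqv}, and it is smooth in $B_r$ by the theorem of De Giorgi and Nash. We write $z_r:=h(\nabla v)$, $n:=g(z_r)$ and $\xi:=\nabla U-\nabla v$.

We test \eqref{eqv} and \eqref{approx} with $U-v$, and we use \eqref{breg}. Since $(\rho-n)(\varphi-z_r)\ge0$ and $|\rho-n|\le2$, we get
\[\fint_{B_r}\big(\rho\,\mathcal B(\nabla v,\nabla U)+n\,\mathcal B(\nabla U,\nabla v)\big)\le C_0r^\beta\Big(2+\fint_{B_r}|\xi|\Big).\]
Let $E:=B_r\cap\{\max\{z,z_r\}\ge k_0\}$. In $E$ the integrand on the left is at least $c|\xi|^2$, by \eqref{bregl}, \eqref{levels} and the inequality $g(k_0)\ge\frac12$. In $B_r\setminus E$ we have $|\xi|\le C$, by \eqref{hgr}. Hence Young's inequality gives
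\[\fint_{B_r}\mathbf 1_E\,|\xi|^2\le Cr^\beta .\]
By \eqref{hgr} we also have $|z-z_r|\le C(|\xi|+|\xi|^2)$. We conclude that
\begin{equation}\label{comp}
\fint_{B_r}\big|(z-k)_+-(z_r-k)_+\big|\le C_1r^{\beta/2}\qquad\text{for all }k\ge k_0 .
\end{equation}

\noindent{\bf Step 3: Iteration.}
Let $C_2:=2^{N+1}C_1$ and $C_3:=C(2C_2)^\theta$, where $C$ is the constant of Proposition \ref{frozen}. We define
\[r_0:=c_1\,\omega^{\frac2{\theta\beta}},\qquad r_j:=2^{-j}r_0,\qquad k_{j+1}:=k_j+C_3r_j^{\theta\beta/2}.\]
If the universal constant $c_1$ is small, then $r_0$ is admissible in Step 2, $2C_2r_0^{\beta/2}\le1$, and $k_j\le1-\frac\omega4$ for all $j$. Consider the inequality
\begin{equation}\label{ind}
\fint_{B_{r_j}}(z-k_j)_+\le C_2\,r_j^{\beta/2}.
\end{equation}
If it holds for some $j$, then $\fint_{B_{r_j}}(z_{r_j}-k_j)_+\le2C_2r_j^{\beta/2}$ by \eqref{comp}. So Proposition \ref{frozen} gives $z_{r_j}\le k_{j+1}$ in $B_{r_{j+1}}$. Using \eqref{comp} again, with $k=k_{j+1}$, we obtain
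\[\fint_{B_{r_{j+1}}}(z-k_{j+1})_+\le2^NC_1r_j^{\beta/2}\le C_2\,r_{j+1}^{\beta/2},\]
which is \eqref{ind} for $j+1$.

If \eqref{ind} were true for $j=0$, letting $j\to\infty$ we would thus get $z(0)\le1-\frac\omega4$, against \eqref{levels}. Therefore \eqref{ind} fails for $j=0$, and \eqref{levels} gives
\[|\{\rho\ge\tfrac12\}|\ge\int_{B_{r_0}}(z-k_0)_+\ge c\,r_0^{N+\beta/2}.\]
This is the desired estimate.
\end{proof}

\begin{lemma}\label{forbidden}
There exists $\Theta_*>2$, depending only on $N$, $s$, $\gamma$, $C_H$ and the restriction of $f$ to $[\frac12,+\infty)$, such that no classical solution satisfies $\max m=\Theta_*$.
\end{lemma}

\begin{proof}
Since $\int_Qm=1$, we have $|\{m\ge\Theta/2\}|\le2/\Theta$. By Proposition \ref{peak}, it is then enough to show that the sequence $2^j\omega(2^j)^\kappa$ is unbounded. If it were bounded, then for large $j$ we would have
\[f(2^j)\le\big(1-C\,2^{-j/\kappa}\big)^{-1}f(2^{j-1}).\]
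The product of these factors converges, so $f$ would be bounded from above, against \eqref{fass}.
\end{proof}

\section{Local coupling unbounded from below}\label{secunb}

We can now prove part (2) of Theorem \ref{main}, together with part (1) in the case $f(0)=-\infty$.

\begin{theorem}\label{classical}
If $f(0)=-\infty$, then \eqref{mfg} has a classical solution with $\max m<\Theta_*$, and this is the only strong solution.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{lemLL}. The Hamiltonians $H^t:=(1-t)\langle p\rangle^\gamma+tH$, for $t\in[0,1]$, satisfy \eqref{Hass} with a common constant, and we take $\Theta_*$ corresponding to it. Let $\mathcal I$ be the set of $t$ for which the system with Hamiltonian $H^t$ has a classical solution with $\max m<\Theta_*$. We have $0\in\mathcal I$, with $(u,\lambda,m)=(0,f(1)-1,1)$.

\medskip
\noindent{\bf Step 1: $\mathcal I$ is closed.}
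By Lemma \ref{lembasic}, for such solutions $\lambda$, $\nabla u$ and $f(m)$ are bounded independently of $t$. Since $f(0)=-\infty$, the density is also bounded away from zero. By Proposition \ref{higher}, these solutions are precompact in $C^\infty(Q)$. Any limit is a classical solution with $\max m\le\Theta_*$, and equality is excluded by Lemma \ref{forbidden}.

\medskip
\noindent{\bf Step 2: $\mathcal I$ is open.}
The function $g:=f^{-1}$ is smooth on $\R$. Fix $\tau\in(0,1)$, and let the subscript $0$ denote zero average. We consider the $C^1$ map from $\R\times C_0^{2+\tau}(Q)\times\R$ to $C_0^\tau(Q)\times\R$ given by
\[(t,u,\lambda)\mapsto\Big(\div\big(mH^t_p(x,\nabla u)-Tm\big),\ \int_Qm-1\Big),\qquad m:=g\big(T\cdot\nabla u+H^t(x,\nabla u)+\lambda\big).\]
At a classical solution, set $b:=H^t_p(x,\nabla u)$ and $A:=H^t_{pp}(x,\nabla u)$. The differential with respect to $(u,\lambda)$ is
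\[(v,\ell)\mapsto\Big(\div(mA\nabla v+\mu b-T\mu),\ \int_Q\mu\Big),\qquad\mu:=\frac{T\cdot\nabla v+b\cdot\nabla v+\ell}{f'(m)} .\]
By Lemma \ref{lemT}, it is a compact perturbation of the isomorphism
\[(v,\ell)\mapsto\Big(\div\big((mA+f'(m)^{-1}b\otimes b)\nabla v\big),\ \ell\Big).\]
If $(v,\ell)$ is in its kernel, we test the first component with $v$ and use $\int_Q\mu=0$ to obtain
\[\int_Q\big(mA\nabla v\cdot\nabla v+f'(m)\mu^2\big)=0 .\]
So $v=0$, $\mu=0$ and $\ell=0$, and the differential is invertible. The Implicit Function Theorem gives solutions with $\max m<\Theta_*$ for nearby $t\in[0,1]$, and they are classical by Proposition \ref{higher}.

Hence $\mathcal I=[0,1]$.
\end{proof}

\begin{remark}[Other L\'evy processes]
Theorem \ref{classical} remains true if $(-\Delta)^s$ is replaced in the first equation by
\[Lu(x)=\int\big(u(x)-u(x+y)\big)\,\nu(dy),\qquad\text{where }\int\min\{1,|y|^\sigma\}\,\nu(dy)<\infty\ \text{ for some }\sigma\in(0,1),\]
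and in the second by the adjoint of $L$. The measure $\nu$ may be nonsymmetric or singular. Indeed, apart from integration by parts, the diffusion entered only through Lemma \ref{lemT}. For $L$ the corresponding kernel is $-\int_0^\infty\nabla Lp_t\,dt$. Since $\|Lw\|_{L^1}\le C\|w\|_{L^1}^{1-\sigma}\|\nabla w\|_{L^1}^\sigma$, the proof of Lemma \ref{lemT} applies with $\beta=1-\sigma$, and the same holds for the adjoint.
\end{remark}

\section{Local coupling bounded from below}\label{secbdd}

In this section we assume that $f(0)>-\infty$, and we complete the proof of Theorem \ref{main}.

\subsection{Existence of strong solutions}

\begin{theorem}\label{strong}
System \eqref{mfg} has a unique strong solution, and $m>0$ a.e.
\end{theorem}

\begin{proof}
For $\eps\in(0,\frac18)$, choose $f_\eps$ satisfying \eqref{fass}, with $f_\eps(0)=-\infty$ and $f_\eps=f$ on $[\eps,+\infty)$. Let $(u_\eps,\lambda_\eps,m_\eps)$ be given by Theorem \ref{classical}. The number $\Theta_*$ does not depend on $\eps$, so Lemma \ref{lembasic} yields
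\begin{equation}\label{unif}
\|m_\eps\|_{L^\infty}+|\lambda_\eps|+\|\nabla u_\eps\|_{L^\infty}+\|f_\eps(m_\eps)\|_{L^\infty}\le C .
\end{equation}
Here and below the constants are independent of $\eps$.

\medskip
\noindent{\bf Step 1: The set where the density is small.}
We drop the index from $u_\eps$ and $m_\eps$, and we start with the standard second order estimate. Applying $\Delta$ to the first equation and integrating against $m$, we get from the second equation
\[\int_Qm\Big(\mathrm{tr}\big(H_{pp}(D^2u)^2\big)+2\,\mathrm{tr}(H_{xp}D^2u)+\Delta_xH\Big)=-\int_Qf_\eps'(m)|\nabla m|^2\le0 .\]
By \eqref{Hass} and \eqref{unif}, this gives $\int_Qm|D^2u|^2\le C$.

For $\delta\in(0,\frac18)$, let $\Phi(t):=\min\{1,(t/\delta-1)_+\}$ and $P(t):=\int_0^t\tau\Phi'(\tau)\,d\tau$, so that $0\le P(t)\le2\sqrt{\delta t}$. Testing the second equation with $\Phi(m)$, we find
\[\int_Q\Phi(m)(-\Delta)^sm=\int_QP(m)\,\div\big(H_p(x,\nabla u)\big)\le C\sqrt\delta\int_Q\sqrt m\,(1+|D^2u|)\le C\sqrt\delta .\]
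The periodized kernel of $(-\Delta)^s$ is bounded from below by a positive constant. Hence the left hand side is at least
\[c\iint_{Q\times Q}\big(\Phi(m(x))-\Phi(m(y))\big)\big(m(x)-m(y)\big)\,dx\,dy\ge c\,|\{m\le\delta\}|\,|\{m\ge\tfrac12\}| .\]
Since $\int_Qm=1$, we have $|\{m\ge\frac12\}|\ge(2\Theta_*)^{-1}$. Therefore
\begin{equation}\label{vac}
|\{m_\eps\le\delta\}|\le C\sqrt\delta .
\end{equation}

\noindent{\bf Step 2: Passage to the limit.}
By \eqref{unif} and \eqref{vac}, $\|f_\eps(m_\eps)-f(m_\eps)\|_{L^1}\le C\sqrt\eps$. So \eqref{LL} gives
\[c\int_Q(m_\eps+m_\eta)|\nabla u_\eps-\nabla u_\eta|^2+\int_Q\big(f(m_\eps)-f(m_\eta)\big)(m_\eps-m_\eta)\le C(\sqrt\eps+\sqrt\eta).\]
Since $f$ is continuous and strictly increasing on $[0,\Theta_*]$, the family $m_\eps$ is Cauchy in measure as $\eps\to0$. By \eqref{vac}, so is $\nabla u_\eps$. By \eqref{unif} both converge in $L^2(Q)$, and then $(-\Delta)^su_\eps$ converges in $L^2(Q)$ as well. Along a sequence for which $\lambda_\eps$ converges, the limit is a strong solution. By \eqref{vac} we have $m>0$ a.e., and uniqueness follows from Lemma \ref{lemLL}.
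\end{proof}

\subsection{Formation of shocks}

\begin{theorem}\label{shock}
Let $H_0=H_0(p)$ satisfy \eqref{Hass}, and let $H(x,p):=H_0(p)-A\sin^2(\pi x_1)$. If $A$ is large enough, the strong solution of \eqref{mfg} satisfies $u\notin C^1(Q)$.
\end{theorem}

\begin{proof}
The constants in this proof do not depend on $A\ge1$. By uniqueness, $u$ and $m$ depend only on $x_1$. Suppose that $u\in C^1(Q)$. Then the first equation shows that $m$ has a continuous representative, and that
\begin{equation}\label{oned}
(-\Delta)^su+h(u')+\lambda=f(m)+A\sin^2(\pi x_1)\quad\text{everywhere},
\end{equation}
where $h(q):=H_0(qe_1)$. Let $M:=1+\|u'\|_{L^\infty}$ and $\Theta:=\max m$. By Lemma \ref{lemT}, $|(-\Delta)^su|\le CM$ and $|Tm|\le C\Theta$.

The second equation says that $mh'(u')-T_1m$ is constant. Evaluating it at a zero of $u'$, we see that $|mh'(u')|\le C\Theta$ everywhere. Hence $|u'|\le C$ at a maximum point of $m$, and there \eqref{oned} gives $f(\Theta)-\lambda\le CM$. It follows that $h(u')\le A+CM$ everywhere, and so
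\[M\le CA^{1/\gamma}.\]

Let $\delta\in(0,\frac18)$. There is a point of $[0,\delta]$ where $m\le1/\delta$, and there \eqref{oned} gives $\lambda\le f(1/\delta)+A\sin^2(\pi\delta)+CM$. Since $f(m)\ge f(0)$, we deduce that
\[h(u')\ge A\big(\sin^2(\pi x_1)-\sin^2(\pi\delta)\big)+f(0)-f(1/\delta)-CA^{1/\gamma}.\]
Thus, if $A$ is large depending on $\delta$, the function $u'$ does not vanish in $[2\delta,1-2\delta]$, and $|u'|\ge cA^{1/\gamma}$ in $[\frac14,\frac34]$, with $c$ independent of $\delta$. Being continuous, $u'$ has constant sign in $[2\delta,1-2\delta]$. By periodicity,
\[\frac c2A^{1/\gamma}\le\Big|\int_{2\delta}^{1-2\delta}u'\Big|=\Big|\int_{-2\delta}^{2\delta}u'\Big|\le4\delta\,CA^{1/\gamma},\]
which is false if $\delta$ has been fixed small enough.
\end{proof}

\section{The case $s=\frac12$}\label{seccrit}

This section is devoted to Theorem \ref{critical}. It suffices to treat $N=4$. For $N>4$ one adds $\frac12\sum_{i>4}p_i^2$ to the Hamiltonian, and keeps the same solution.

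We write $\Lambda:=(-\Delta)^{1/2}$ and, for $x=(x',x'')\in\R^2\times\R^2$,
\[t:=\frac{|x'|^2-|x''|^2}{|x|^2},\qquad u_0(x):=|x|\,t,\qquad\text{so that}\quad\nabla u_0=\frac{\big((2-t)x',\,-(2+t)x''\big)}{|x|}.\]
Functions on $\mathbb S^3$ are identified with their $0$-homogeneous extensions, and \emph{invariant} means invariant under $O(2)\times O(2)$. The smooth invariant functions on $\mathbb S^3$ are the smooth functions of $t\in[-1,1]$. For these, $\Delta_{\mathbb S^3}\mu=4((1-t^2)\mu')'$. Hence the Legendre polynomial $P_j(t)$ is a spherical harmonic of degree $2j$, and
\begin{equation}\label{dermu}
\|\mu'\|_{L^\infty}\le\tfrac14\|\Delta_{\mathbb S^3}\mu\|_{L^\infty}.
\end{equation}

Let $Y$ be a spherical harmonic of degree $l$. Then $-\Delta Y=l(l+2)|x|^{-2}Y$. Moreover, the formula for the Fourier transform of homogeneous functions \cite[Chapter III, \S3]{stein} gives, in $\R^4$, $\Lambda^{-1}(|x|^{-2}Y)=(l+1)^{-1}|x|^{-1}Y$. Therefore, for $\mu\in C^\infty(\mathbb S^3)$,
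\[\Lambda\mu=|x|^{-1}\mathcal A\mu\quad\text{in }\mathcal D'(\R^4),\qquad\text{where}\quad\mathcal AY=\frac{l(l+2)}{l+1}\,Y .\]
We have $\mathcal A=D-D^{-1}$ with $D=(1-\Delta_{\mathbb S^3})^{1/2}$, so $\mathcal A$ is a pseudodifferential operator on $\mathbb S^3$ with principal symbol $|\xi|$. Taking $l=2$, we get
\begin{equation}\label{lapu}
-\Delta u_0=5|x|^{-1}t=\Lambda\big(\tfrac{15}8\,t\big).
\end{equation}

The idea is the following. By \eqref{lapu}, $\Lambda u_0$ is the increasing function $\frac{15}8t$. If the Hamiltonian is small, and if the Fokker-Planck equation has a solution which is also increasing in $t$, then the Hamilton-Jacobi equation can be used to define $f$.

\subsection{A homogeneous solution}

\begin{lemma}\label{lemH}
There exists an invariant function $H_1\in C^\infty(\R^4)$, with $cI\le D^2H_1\le CI$, such that $\psi:=|x|\,\div\big(\nabla H_1(\nabla u_0)\big)$ is an odd function of $t$, and $\mu_0:=\mathcal A^{-1}\psi$ satisfies $\mu_0'>0$ on $[-1,1]$.
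\end{lemma}

\begin{proof}
{\bf Step 1: A positive kernel.}
For $j\ge1$ we have
\[\mathcal A^{-1}P_j=\frac{2j+1}{4j(j+1)}P_j=\Big(\frac14\int_0^1(1+\varrho)\varrho^{j-1}d\varrho\Big)P_j .\]
The derivative $P_j'$ is the Gegenbauer polynomial $C^{3/2}_{j-1}$. Thus $P_j'(y_5)$ is a spherical harmonic of degree $j-1$ on $\mathbb S^4\subset\R^5$, and the Poisson kernel $(1-\varrho^2)|\varrho\xi-y|^{-5}$ acts on it as multiplication by $\varrho^{j-1}$. The law of $y_5$ under the uniform measure of $\mathbb S^4$ is $\frac34(1-\tau^2)\,d\tau$. Expanding in Legendre polynomials, we obtain, for every smooth $\psi(t)$ with zero average,
\begin{equation}\label{repr}
(\mathcal A^{-1}\psi)'(t)=\int_{-1}^1\mathcal G(t,\tau)\,\psi'(\tau)\,d\tau,
\end{equation}
where, for any $\xi\in\mathbb S^4$ with $\xi_5=t$,
\[\mathcal G(t,\tau):=\frac3{16}(1-\tau^2)\int_0^1(1+\varrho)(1-\varrho^2)\fint_{\mathbb S^4\cap\{y_5=\tau\}}\frac{dy}{|\varrho\xi-y|^5}\,d\varrho>0 .\]
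We need three properties of $\mathcal G$. Uniformly in $t$, as $\delta\to0$,
\begin{equation}\label{Gprop}
\int_{-1}^1\mathcal G\,d\tau=\frac38,\qquad\int_{-\delta}^\delta\mathcal G\,d\tau=o(1),\qquad\inf_{|\tau|\le\delta}\mathcal G\ge\frac{2\sqrt2-1}{16}-o(1).
\end{equation}
The first holds because the Poisson kernel has mass one. For the second, note that the range $\varrho>1-\eta$ contributes at most $\eta/2$, while for $\varrho\le1-\eta$ the Poisson kernel is bounded. For the third, the average of $|\varrho\xi-y|^2$ on $\{y_5=\tau\}$ equals $1+\varrho^2-2\varrho t\tau$. So it follows from Jensen's inequality and the identity, obtained with $\varrho=\tan a$,
\[\int_0^1\frac{(1+\varrho)(1-\varrho^2)}{(1+\varrho^2)^{5/2}}\,d\varrho=\int_0^{\pi/4}\cos2a\,(\cos a+\sin a)\,da=\frac{2\sqrt2-1}3 .\]

\noindent{\bf Step 2: A regularization of $\max\{|p'|,|p''|\}$.}
For small $\delta>0$, let $\chi$ be a smooth function which vanishes outside $[\delta^2,\delta]$, increases to $1$ on $[\delta^2,2\delta^2]$, equals $1$ on $[2\delta^2,\frac\delta2]$, decreases on $[\frac\delta2,\delta]$, and satisfies $|t\chi'|\le C$. Let $S$ be the odd function such that $S'(t)=Kt\chi(t)$ for $t\ge0$, where $K$ is fixed by $S(\delta)=1$. With constants independent of $\delta$, we have $K\le C\delta^{-2}$ and
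\begin{equation}\label{Sprop}
|S|+|tS'|+|t^2S''|\le C,\qquad\big(S-\tfrac12tS'\big)'=-\tfrac12Kt^2\chi'(|t|)\ge-C .
\end{equation}
The last inequality holds because $\chi'\le0$ outside $[\delta^2,2\delta^2]$.

At $p=\nabla u_0$ we have $|p'|^2=\frac12(4-3t^2+t^3)$ and $|p''|^2=\frac12(4-3t^2-t^3)$, and both are decreasing for $t\in(0,1)$. Hence
\[d(t):=|p'|-|p''|=\frac{t^3}{|p'|+|p''|}\]
is odd, and it is smooth with $d'>0$ on $(0,1)$. Since $S$ is constant near $0$ and near $\pm1$, there is a smooth even convex function $\Sigma$ on $\R$ such that $|\Sigma'|\le1$ and $\Sigma'(d(t))=S(t)$. We set
\[H_*(p):=\tfrac12\big(|p'|+|p''|+\Sigma(|p'|-|p''|)\big).\]
This is a convex function of the pair $(|p'|,|p''|)$, nondecreasing in each variable, so $H_*$ is convex and Lipschitz. It is smooth near the compact set $\nabla u_0(\mathbb S^3)$. Indeed, on this set $p''$ vanishes only for $t=1$, and near such points $H_*=|p'|+\text{const}$. The case $p'=0$ is symmetric. Moreover,
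\[\nabla H_*(\nabla u_0)=\Big(\frac{1+S}2\,\frac{x'}{|x'|},\ -\frac{1-S}2\,\frac{x''}{|x''|}\Big).\]
With $r_1:=\sqrt{(1+t)/2}$ and $r_2:=\sqrt{(1-t)/2}$, a computation in the variables $|x'|$, $|x''|$ gives
\[\psi_*:=|x|\,\div\big(\nabla H_*(\nabla u_0)\big)=\frac{1+S}{2r_1}-\frac{1-S}{2r_2}-\frac{2r_1r_2}{r_1+r_2}\,tS' .\]
This function is odd in $t$. For $t\ge\delta$ it equals $\sqrt2\,(1+t)^{-1/2}$, so that
\[\psi_*'\ge-\frac1{\sqrt2}\quad\text{for }|t|\ge\delta,\qquad\text{and}\qquad\int_{-\delta}^\delta\psi_*'=2\sqrt2+o(1).\]
For $|t|\le\frac12$ we can write
\[\psi_*=\sqrt2\,\big(S-\tfrac12tS'\big)+a_0(t)+a_1(t)\,t^2S+a_2(t)\,t^3S',\]
with smooth functions $a_i$ independent of $\delta$. By \eqref{Sprop}, $\psi_*'\ge-C_0$ on $[-\delta,\delta]$, with $C_0$ independent of $\delta$. On this interval we split $\psi_*'=(\psi_*'+C_0)-C_0$. Then \eqref{repr} and \eqref{Gprop} yield, uniformly in $t$,
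\[(\mathcal A^{-1}\psi_*)'\ge2\sqrt2\;\frac{2\sqrt2-1}{16}-\frac1{\sqrt2}\cdot\frac38-o(1)=\frac{8-5\sqrt2}{16}-o(1).\]
Since $8>5\sqrt2$, we can fix $\delta$ so that the right hand side is positive.

\medskip
\noindent{\bf Step 3: Smoothing.}
We convolve $H_*$ with a radial mollifier at scale $\eta$, and we add $\eta|p|^2$. The resulting function $H_1$ is smooth and uniformly convex, with bounded Hessian. It is invariant, and symmetric under the exchange of $p'$ and $p''$, so $\psi$ is odd in $t$. As $\eta\to0$ we have $\psi\to\psi_*$ in $C^\infty(\mathbb S^3)$. By \eqref{dermu}, $\mu_0'>0$ for small $\eta$.
\end{proof}

\begin{proposition}\label{homog}
There exist $H_0\in C^\infty(\R^4)$ with $cI\le D^2H_0\le CI$, a coupling $f$ satisfying \eqref{fass} with $f(0)=-\infty$, and a nonconstant $m_0\in C^\infty(\mathbb S^3)$ with $\frac12\le m_0\le2$, such that
\begin{equation}\label{homsys}
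\tfrac{15}8\,t+H_0(\nabla u_0)=f(m_0),\qquad\Lambda m_0=\div\big(m_0\nabla H_0(\nabla u_0)\big)\quad\text{in }\mathcal D'(\R^4).
\end{equation}
\end{proposition}

\begin{proof}
For $\kappa\in\R$, let $H_{1,\kappa}(p):=H_1(p)+\frac\kappa2|p'|^2$ and $b_\kappa:=\nabla H_{1,\kappa}(\nabla u_0)$. Let $X^k$ be the space of invariant functions in $W^{k,2}(\mathbb S^3)$, and $X^k_0$ the subspace of those with zero average. The map
\[\Psi(\eps,\mu,\kappa):=\mathcal A\mu-|x|\,\div\big((1+\eps\mu)\,b_\kappa\big)\]
is smooth from $\R\times X_0^5\times\R$ to $X^4$, and $\Psi(0,\mu_0,0)=0$. Its differential with respect to $(\mu,\kappa)$ at this point is
\[(\mu,\kappa)\mapsto\mathcal A\mu-\kappa\,|x|\,\div(\nabla_{x'}u_0,0).\]
The operator $\mathcal A$ maps $X_0^5$ isomorphically onto $X_0^4$. By the divergence theorem in $B_1$ and homogeneity,
\[\int_{\mathbb S^3}\div(\nabla_{x'}u_0,0)=3\int_{\mathbb S^3}(2-t)|x'|^2>0 .\]
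Hence the differential is invertible. So for small $\eps>0$ there is a zero $(\eps,\mu_\eps,\kappa_\eps)$ of $\Psi$, with $\mu_\eps\to\mu_0$ in $X^5\subset C^2(\mathbb S^3)$ and $\kappa_\eps\to0$ as $\eps\to0$.

The function $\mu_\eps$ solves a linear pseudodifferential equation of order one on $\mathbb S^3$ with smooth data. Its principal symbol has real part $|\xi|$, so the equation is elliptic and $\mu_\eps$ is smooth. We set
\[m_0:=1+\eps\mu_\eps,\qquad H_0:=\eps H_{1,\kappa_\eps}.\]
Then the second equation in \eqref{homsys} holds. There is no contribution from the origin, since the flux belongs to $W^{1,1}_{\rm loc}(\R^4)$.

For small $\eps$, $H_0$ is uniformly convex and $\frac12\le m_0\le2$. Also, by Lemma \ref{lemH} and \eqref{dermu}, both $m_0$ and $\frac{15}8t+H_0(\nabla u_0)$ are smooth functions of $t\in[-1,1]$ with positive derivative. Therefore the first equation in \eqref{homsys} defines a smooth function $f$, with $f'>0$, on the compact interval $m_0([-1,1])$. We extend it to an increasing diffeomorphism from $(0,+\infty)$ onto $\R$.
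\end{proof}

\subsection{Passing to the torus}

Since $\Lambda$ is nonlocal, cutting off the homogeneous solution produces errors also at the singular point. We remove them with the next lemma, which is in the spirit of \cite{dsv}. A smooth function is called \emph{flat} if it vanishes at the origin with all its derivatives.

\begin{lemma}\label{borel}
For every $E\in C^\infty(Q)$ there exists a flat $\phi\in C^\infty(Q)$, with $|\phi|\le\frac14$, such that $E+\Lambda\phi$ is flat.
\end{lemma}

\begin{proof}
Fix $n\ge0$. The functionals $\chi\mapsto\partial^\alpha\Lambda\chi(0)$, for $|\alpha|\le n$, are linearly independent on $C_c^\infty(B_1\setminus\overline{B_{1/2}})$. Otherwise, for some polynomial $P\ne0$, the function $P(\partial)|y|^{-5}$ would vanish in this annulus, hence in $\R^4\setminus\{0\}$ by analyticity. Then $P(i\xi)|\xi|$ would be a polynomial, which is impossible because $|\xi|$ is not a rational function.

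So there are test functions $\chi_\alpha$ in the annulus with $\partial^\nu\Lambda\chi_\alpha(0)=\delta_{\alpha\nu}$ for $|\alpha|,|\nu|\le n$. For small $r$, let $\chi_{\alpha,r}$ be the periodic extension of $r^{1+|\alpha|}\chi_\alpha(\cdot/r)$. By scaling,
\[\partial^\nu\Lambda\chi_{\alpha,r}(0)=\delta_{\alpha\nu}+O(r^{5+|\alpha|}),\qquad\|\chi_{\alpha,r}\|_{C^n}=O(r^{1+|\alpha|-n}),\]
where the first error comes from the other periodic copies. Let $(y_\nu)_{|\nu|\le n}$ be given, with $y_\nu=0$ for $|\nu|<n$. For small $r$, the equations $\partial^\nu\Lambda\phi_n(0)=y_\nu$ have a solution $\phi_n=\sum_\alpha a_\alpha\chi_{\alpha,r}$ with $a_\alpha=y_\alpha+O(r^{5+n})$. This function vanishes near the origin, and $\|\phi_n\|_{C^n}=O(r)$.

We apply this inductively, with $y_\nu=-\partial^\nu\big(E+\sum_{j<n}\Lambda\phi_j\big)(0)$ and with $r$ so small that $\|\phi_n\|_{C^n}\le2^{-n-3}$. The series $\phi:=\sum_n\phi_n$ converges in $C^\infty(Q)$ and has the required properties.
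\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $H_0$, $f$ and $m_0$ be as in Proposition \ref{homog}. Choose functions $u$ and $m_1$ on $Q$, smooth away from the origin, with $\frac12\le m_1\le2$ and with $u=u_0$, $m_1=m_0$ in $B_{1/4}$. We will use the following fact: if $w$ is smooth away from the origin, and $w$ and each of its derivatives are bounded by powers of $1/|x|$, then the product of $w$ with a flat function is smooth and flat.

\medskip
\noindent{\bf Step 1: The Fokker-Planck equation.}
The distribution $E_1:=\Lambda m_1-\div(m_1\nabla H_0(\nabla u))$ is smooth away from the origin. In $B_{1/4}$ it equals $\Lambda(m_1-m_0)$, by \eqref{homsys}, so it is smooth on all of $Q$. Let $\phi$ be given by Lemma \ref{borel} for $E_1$, and set $m:=m_1+\phi\ge\frac14$. Then
\[E:=\Lambda m-\div\big(m\nabla H_0(\nabla u)\big)=E_1+\Lambda\phi-\div\big(\phi\nabla H_0(\nabla u)\big)\]
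is smooth and flat, and it has zero average.

We claim that $E=\div X$ for a smooth flat vector field $X$ on $Q$. Near the origin, the flat field $X_1(x):=x\int_0^1\tau^3E(\tau x)\,d\tau$ has divergence $E$. If $\eta$ is a cutoff equal to $1$ near the origin, then $E-\div(\eta X_1)$ has zero average and compact support in the connected manifold $Q\setminus\{0\}$. It is therefore the divergence of a smooth field with compact support in $Q\setminus\{0\}$, and the claim follows.

The field $c:=X/m$ is smooth and flat, and
\[\Lambda m-\div\big(m(\nabla H_0(\nabla u)+c)\big)=0\quad\text{in }\mathcal D'(Q).\]

\noindent{\bf Step 2: The Hamilton-Jacobi equation.}
We define
\[V:=\Lambda u+H_0(\nabla u)+c\cdot\nabla u-f(m).\]
This function is smooth away from the origin. In $B_{1/4}$, by \eqref{homsys},
\[V=\big(\Lambda u-\tfrac{15}8\,t\big)+c\cdot\nabla u_0-\phi\int_0^1f'(m_0+\tau\phi)\,d\tau .\]
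The last two terms are smooth and flat. The function $w:=\Lambda u-\frac{15}8t$ is integrable on $\R^4$ against $(1+|x|)^{-5}$, and by \eqref{lapu} it satisfies $\Lambda w=-\Delta(u-u_0)=0$ in $B_{1/4}$. Hence $w$ is smooth in $B_{1/4}$, and $V\in C^\infty(Q)$.

\medskip
\noindent{\bf Step 3: Conclusion.}
The Hamiltonian $H(x,p):=H_0(p)+c(x)\cdot p-V(x)$ satisfies \eqref{Hass} with $\gamma=2$. Let $a:=\int_Qm$. Then $\big(u-\int_Qu,\,0,\,m/a\big)$ is a strong solution of \eqref{mfg} with coupling $f(a\,\cdot)$, and it is the only one by Lemma \ref{lemLL}. Near the origin, $m=m_0+\phi$ and $\nabla u=\nabla u_0$. Since $m_0$ and $\nabla u_0$ are $0$-homogeneous and not constant, neither $m$ nor $\nabla u$ has a continuous representative.
\end{proof}

\end{document}
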